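\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\OI}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of regularity with two vanishing entropies]
{A short proof of regularity for the Eikonal equation with two vanishing entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 35B65}
\keywords{Eikonal equation, Aviles-Giga functional, entropies, Hessian determinant}

\begin{abstract}
Lorent and Peng proved that if $|\na u|=1$ a.e.\ in a planar domain and the two
Jin-Kohn entropy productions of $u$ vanish, then $\na u$ is locally Lipschitz away
from a locally finite set of vortices. Their proof, and the later ones known to us,
show that infinitely many further entropy productions vanish and then rely on the
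rigidity theory of Jabin, Otto and Perthame. We give a direct, elementary proof that
needs neither step. The Jacobian determinant attached to the two entropies is a sum of
two Hessian determinants, so it can be integrated by parts twice. This gives the sharp
local estimate $\int|\na u(x+h)-\na u(x)|^4\,dx\le C|h|^2$. The estimate bounds the
number of points at which $u$ fails to descend, or to ascend, at unit speed, and the
theorem follows by comparison with cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open. Limits as $\ep\to0$ of functions with bounded
Aviles-Giga energy \cite{AG}
\[
I_\ep(u)=\int_\Omega \frac{(1-|\na u|^2)^2}{\ep}+\ep|\na^2u|^2\,dx
\]
solve the Eikonal equation
\begin{equation}\label{eik}
u\in W^{1,\infty}_{loc}(\Omega),\qquad |\na u|=1\ \text{ a.e.\ in }\Omega .
\end{equation}
On its own this equation has very irregular solutions. The additional information
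carried by the energy is expressed through \emph{entropies} \cite{DKMO}, that is,
smooth maps $\Phi:\mathbb{S}^1\to\R^2$ whose derivative along the circle is tangent to
the circle. With $z^\perp=(-z_2,z_1)$, the \emph{entropy production}
$\na\cdot[\Phi(\na u^\perp)]$ is zero for smooth solutions of \eqref{eik}, and also for
limits of sequences whose energy tends to zero. Jabin, Otto and Perthame used a kinetic
formulation to describe the solutions that produce no entropy.

\begin{theorem}[\cite{JOP}]\label{TJOP}
If $u$ satisfies \eqref{eik} and all its entropy productions vanish, then $\na u$ is
locally Lipschitz outside a locally finite set.
\end{theorem}

Two entropies, due to Jin and Kohn \cite{JK} and to Ambrosio, De Lellis and Mantegazza
\cite{ADM}, are distinguished by the lower bound they provide for $I_\ep$. Writing
$\na u=(p,q)$, the corresponding vector fields are
\begin{equation}\label{Sigma}
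\begin{aligned}
\Sigma_{e_1e_2}u&=\Big(p\big(1-q^2-\tfrac13p^2\big),\,-q\big(1-p^2-\tfrac13q^2\big)\Big),\\
\Sigma_{\ep_1\ep_2}u&=\Big(q\big(1-\tfrac23q^2\big),\,p\big(1-\tfrac23p^2\big)\Big).
\end{aligned}
\end{equation}
Lorent and Peng discovered that these two are enough. The purpose of this note is to give
a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 3]{LP}}]\label{T1}
Let $\Omega\subset\R^2$ be open, let $u$ satisfy \eqref{eik}, and assume that
\begin{equation}\label{two}
\na\cdot(\Sigma_{e_1e_2}u)=\na\cdot(\Sigma_{\ep_1\ep_2}u)=0
\quad\text{in }\mathcal{D}'(\Omega).
\end{equation}
Then there is a set $S$, locally finite in $\Omega$, such that $\na u$ is locally
Lipschitz in $\Omega\setminus S$. For each $\zeta\in S$ and each convex neighborhood
$\OI\subset\subset\Omega$ of $\zeta$ there is $\alpha\in\{-1,1\}$ with
\begin{equation}\label{cone}
u(x)=u(\zeta)+\alpha|x-\zeta|\quad\text{for all }x\in\OI .
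\end{equation}
\end{theorem}

In \cite{LP} the domain is bounded and simply connected, and the additive constant
$u(\zeta)$ is left implicit.

The proof in \cite{LP} begins with a bound of order $|h|^{4/3}$ for the integral of
$|\na u(x+h)-\na u(x)|^4$. Commutator estimates in the spirit of De Lellis and Ignat
\cite{DI} then show that successively larger families of entropy productions vanish,
until the kinetic theorem of \cite{JOP} applies. Lamy, Lorent and Peng removed the
assumption that the field is a gradient \cite{LLP20}, and later simplified the argument
and extended it to other differential inclusions \cite{LLP24}. The shortest earlier
route we know comes from the work of Tan, Wang and Wu on concentration of entropy
productions. By \cite[Lemmas 2.1 and 2.2]{TWW}, condition \eqref{two} makes every
entropy production vanish, and one concludes by \cite{JOP}. In all these proofs, both
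the Lipschitz regularity and the form of the singularities come from the kinetic
analysis of \cite{JOP}.

The proof below uses no other entropies, no commutator estimates and no kinetic
formulation. Beyond calculus for Lipschitz functions it needs only Morrey's inequality.
In particular it does not use Theorem \ref{TJOP}, and so reproves it. It does use that
$(p,q)$ is a gradient, and we do not claim the more general results of
\cite{LLP20,LLP24}.

\subsection{Reduction to an estimate on increments}
We write $\delta_hf(x)=f(x+h)-f(x)$. Theorem \ref{T1} is the combination of the next two
statements.

\begin{theorem}\label{T2}
Let $u$ satisfy \eqref{eik} and \eqref{two}. For every open
$\Omega'\subset\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{est}
\int_{\Omega'}|\delta_h\na u|^4\,dx\le C|h|^2
\quad\text{for all sufficiently small }h\in\R^2 .
\end{equation}
\end{theorem}

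\begin{theorem}\label{T3}
Let $u$ satisfy \eqref{eik}, and suppose that an estimate \eqref{est} holds on every
open $\Omega'\subset\subset\Omega$. Then the conclusions of Theorem \ref{T1} hold, with
$S$ the set of local extremum points of $u$.
\end{theorem}

The power $|h|^2$ is optimal, because for $u(x)=|x|$ the disc of radius $|h|$ about the
origin already contributes a fixed multiple of $|h|^2$. This is why \eqref{est} can be
used to count vortices.

Several ingredients are borrowed. Potentials for the fields \eqref{Sigma} appear in
\cite{ADM,LP}. Integrating the determinant of an increment against a cut-off is the
method of \v{S}ver\'ak \cite{Sv}. The quartic lower bound for the determinant is due to
\cite{LP}, and the closed form \eqref{quartic} is, up to normalization, the one in
\cite[(2.1)]{TWW}; see also \cite{GL}. In a related estimate in \cite{LLP26}, the cut-off
term is shown to be $O(|h|^2)$ under an extra $W^{1,1}$ assumption on $\na u$ near the
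boundary. Lemma \ref{Lhess} is the well known very weak form of the Hessian determinant
\cite{Iw}. The passage from formula \eqref{HL} to $C^{1,1}$ regularity is standard for
viscosity solutions \cite{CS}. Related arguments for the Eikonal equation are in
Caffarelli and Crandall \cite{CC} and Ignat \cite{Ig}, and viscosity solutions were used
for Burgers' equation with one entropy in \cite{DOW}. What we have not found in earlier
work is the splitting into Hessian determinants that gives \eqref{est}, and the
counting argument that turns \eqref{est} into rigidity.

\section{Sketch of the proof}

\emph{Step 1. Two integrations by parts.} The three conservation laws in \eqref{eik} and
\eqref{two} yield two Lipschitz maps $G,H$ with \emph{symmetric} derivatives such that
$\det D(\delta_hG)+\det D(\delta_hH)\ge\frac14|\delta_h\na u|^4$. For a general map, one
derivative of the determinant can be moved onto a test function. For a map with symmetric
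derivative, both can. What remains is quadratic in $\delta_hG$ and $\delta_hH$, and hence
of order $|h|^2$.

\emph{Step 2. Counting.} Fix $\lambda<1$. Near a point from which $u$ descends with slope
at most $\lambda$, the gradient stays far from every constant unit vector at all small
scales. Each such point costs as much in \eqref{est} as a vortex, up to a factor depending
on $\lambda$. So these points form a locally finite set.

\emph{Step 3. Comparison with cones.} Minimizing $u(y)+\lambda|x-y|$ over $y$ shows that
the points in Step 2 are local minima. It also shows that $u$ is a lower envelope of cones
with vertices at the local minima and on the boundary. The same holds for $-u$, and the
two envelope formulas give the regularity and \eqref{cone}.

\section{Background}

We write $f_{,i}=\partial_if$, and $B_r(x)$ for the open disc. A solution of \eqref{eik}
is identified with its continuous representative, which is $1$-Lipschitz on every convex
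subset of $\Omega$. Morrey's inequality \cite[Section 4.5.3]{EG} provides an absolute
constant $C_0$ such that, for $f$ Lipschitz on $\overline{B_r(x)}\subset\R^2$,
\begin{equation}\label{morrey}
|f(y)-f(x)|^4\le C_0\,r^2\int_{B_r(x)}|\na f|^4\,dz
\quad\text{for all }y\in\overline{B_r(x)} .
\end{equation}

\begin{lemma}\label{Lhess}
Let $U\subset\R^2$ be open and let $V:U\to\R^2$ be Lipschitz with $V_{1,2}=V_{2,1}$ a.e.
Then for all $\eta\in C_c^\infty(U)$,
\[
2\int_U\eta\det DV\,dx
=\int_U\big(2\eta_{,12}V_1V_2-\eta_{,22}V_1^2-\eta_{,11}V_2^2\big)\,dx .
\]
\end{lemma}

\begin{proof}
Mollification preserves the symmetry of $DV$ and converges in $W^{1,2}_{loc}$, so we may
take $V$ smooth. With $\omega=V_{2,1}-V_{1,2}$, the product rule gives
\[
2(V_1V_2)_{,12}-(V_1^2)_{,22}-(V_2^2)_{,11}
=2\det DV-2\omega^2+2V_1\omega_{,2}-2V_2\omega_{,1}.
\]
Here $\omega=0$. Multiply by $\eta$ and integrate by parts twice.
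\end{proof}

\section{Proof of Theorem \ref{T2}}

By a finite covering it suffices to prove \eqref{est} for $\Omega'=B_r(x_0)$, where
$B_{3r}(x_0)\subset\Omega$, and for $|h|<r$.

\emph{Step 1. Symmetric potentials.} By \eqref{two}, the fields
$(\Sigma_{e_1e_2}u)^\perp$ and $(\Sigma_{\ep_1\ep_2}u)^\perp$ are curl free. So is $\na u$.
Using $p^2+q^2=1$ in \eqref{Sigma}, we find
\begin{align*}
\tfrac32\big(\na u-(\Sigma_{\ep_1\ep_2}u)^\perp\big)&=(3p-p^3,\;q^3),\\
\tfrac32(\Sigma_{e_1e_2}u)^\perp&=(q^3,\;p^3),\\
\tfrac32\big(\na u+(\Sigma_{\ep_1\ep_2}u)^\perp\big)&=(p^3,\;3q-q^3).
\end{align*}
On the disc $B_{3r}(x_0)$ these three bounded curl free fields are the gradients of
Lipschitz functions $a$, $b$, $c$ respectively. The maps $G=(a,b)$ and $H=(b,c)$ have
symmetric derivatives:
\[
DG=\begin{pmatrix}3p-p^3&q^3\\ q^3&p^3\end{pmatrix},\qquad
DH=\begin{pmatrix}q^3&p^3\\ p^3&3q-q^3\end{pmatrix}.
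\]

\emph{Step 2. The determinants.} Put $w=p+iq$. Since $|w|=1$, we have
$w^3=(4p^3-3p)-i(4q^3-3q)$. Using the identity
$3st-2t^2=\frac18\big(9s^2-(4t-3s)^2\big)$ we obtain, a.e.\ in $B_{2r}(x_0)$,
\begin{align*}
&\det D(\delta_hG)+\det D(\delta_hH)\\
&\qquad=3\,\delta_hp\;\delta_h(p^3)-2\big(\delta_h(p^3)\big)^2
+3\,\delta_hq\;\delta_h(q^3)-2\big(\delta_h(q^3)\big)^2\\
&\qquad=\tfrac18\big(9|\delta_hw|^2-|\delta_h(w^3)|^2\big).
\end{align*}
If $z_1,z_2$ are unit complex numbers and $\ell=|z_1-z_2|$, then
\[
|z_1^3-z_2^3|=\ell\,|z_1^2+z_1z_2+z_2^2|
=\ell\,|1+2\,\mathrm{Re}(z_1\overline{z_2})|=\ell\,|3-\ell^2| .
\]
Hence, with $\ell=|\delta_h\na u|\le2$,
\begin{equation}\label{quartic}
\det D(\delta_hG)+\det D(\delta_hH)=\tfrac18\,\ell^4(6-\ell^2)
\ge\tfrac14|\delta_h\na u|^4 .
\end{equation}

\emph{Step 3. Integration.} Fix $\eta\in C_c^\infty(B_{2r}(x_0))$ with $\eta\ge0$ and
$\eta=1$ on $B_r(x_0)$. Multiply \eqref{quartic} by $\eta$, and apply Lemma \ref{Lhess}
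to $V=\delta_hG$ and to $V=\delta_hH$. This gives
\[
\int_{B_r(x_0)}|\delta_h\na u|^4\,dx
\le2\int_{B_{2r}(x_0)}|\na^2\eta|\,\big(|\delta_hG|^2+|\delta_hH|^2\big)\,dx
\le C|h|^2,
\]
because $G$ and $H$ are Lipschitz. \qed

\section{Proof of Theorem \ref{T3}}

Throughout this section $u$ satisfies the hypotheses of Theorem \ref{T3}. For
$0\le\lambda<1$ let $S_\lambda$ be the set of $x\in\Omega$ such that
\begin{equation}\label{slope}
u(y)\ge u(x)-\lambda|y-x|\quad\text{for all $y$ in some neighborhood of }x .
\end{equation}
These sets increase with $\lambda$, and $S_0$ is the set of local minimum points of $u$.

\begin{lemma}\label{Lcount}
Each $S_\lambda$ is locally finite in $\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\subset\Omega$ be open and let $x_1,\dots,x_N$ be distinct points of
$S_\lambda\cap\Omega'$. Choose $r$ so small that the discs $\overline{B_r(x_i)}$ are
disjoint and lie in $\Omega'$, that \eqref{slope} with $x=x_i$ holds on
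$\overline{B_r(x_i)}$, and that \eqref{est} holds for $|h|<2r$.

For any unit vector $e$, the function $f(y)=u(y)-e\cdot y$ satisfies
$f(x_i-re)-f(x_i)\ge(1-\lambda)r$. So by \eqref{morrey},
\[
(1-\lambda)^4r^2\le C_0\int_{B_r(x_i)}|\na u(z)-e|^4\,dz .
\]
For a.e.\ $x\in B_r(x_i)$ we may take $e=\na u(x)$. As $B_r(x_i)\subset B_{2r}(x)$, this
gives
\[
(1-\lambda)^4r^2\le C_0\int_{|h|<2r}|\delta_h\na u(x)|^4\,dh .
\]
Integrating in $x$ over the $N$ discs and using \eqref{est}, we get
\[
N\pi(1-\lambda)^4r^4\le C_0C\int_{|h|<2r}|h|^2\,dh=8\pi C_0C\,r^4 .
\]
Thus $N\le8C_0C(1-\lambda)^{-4}$.
\end{proof}

\begin{lemma}\label{Lenv}
Let $\OI\subset\subset\Omega$ be open and convex, and let $x\in\OI$. Then there is
$y\in\partial\OI\cup(S_0\cap\OI)$ with $u(x)=u(y)+|x-y|$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $0\le\lambda<1$, and let $y_\lambda$ minimize
$y\mapsto u(y)+\lambda|x-y|$ over $\overline{\OI}$. If $y_\lambda\in\OI$, then the
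triangle inequality gives $u(z)\ge u(y_\lambda)-\lambda|z-y_\lambda|$ for all $z\in\OI$,
so $y_\lambda\in S_\lambda$. Therefore
\begin{equation}\label{ylambda}
y_\lambda\in\partial\OI\cup(S_\lambda\cap\OI)\quad\text{and}\quad
u(y_\lambda)+\lambda|x-y_\lambda|\le u(x).
\end{equation}

\emph{Step 2. We claim that $S_\mu=S_0$ for every $\mu\in[0,1)$.} Let $\zeta\in S_\mu$ and
fix $\lambda\in(\mu,1)$. By Lemma \ref{Lcount} there is a disc
$B=B_r(\zeta)\subset\subset\Omega$ with $S_\lambda\cap B=\{\zeta\}$ and
$u\ge u(\zeta)-\mu r$ on $\partial B$. Let $x'$ satisfy
$d:=|x'-\zeta|<\frac12(\lambda-\mu)r$. For $y\in\partial B$,
\[
u(y)+\lambda|x'-y|\ge u(\zeta)+(\lambda-\mu)r-d>u(\zeta)+d\ge u(x').
\]
So when Step 1 is applied to $B$ and $x'$, the point $y_\lambda$ in \eqref{ylambda} can
only be $\zeta$. Hence $u(\zeta)\le u(x')$ for all such $x'$, that is, $\zeta\in S_0$.

\emph{Step 3.} By Step 2, the points $y_\lambda$ all lie in
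$\partial\OI\cup(S_0\cap\OI)$, which is compact by Lemma \ref{Lcount}. Letting
$\lambda\to1$ in \eqref{ylambda} along a subsequence, we find $y$ in this set with
$u(y)+|x-y|\le u(x)$. The opposite inequality holds because $u$ is $1$-Lipschitz on
$\overline{\OI}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} completed}
Both lemmas also apply to $-u$. Hence the set $S$ of local extremum points of $u$ is
locally finite. Let $\OI\subset\subset\Omega$ be open and convex, and set
$E=\partial\OI\cup(S\cap\OI)$. Since $u$ is $1$-Lipschitz on $\overline{\OI}$, Lemma
\ref{Lenv} for $u$ and $-u$ gives
\begin{equation}\label{HL}
u(x)=\min_{y\in E}\big(u(y)+|x-y|\big)=\max_{y\in E}\big(u(y)-|x-y|\big)
\quad\text{for }x\in\OI .
\end{equation}

\emph{Regularity.} Take $\OI=B_{2r}(x_0)\subset\subset\Omega\setminus S$, so that
$E=\partial\OI$. For $y\in E$, the Hessian of $x\mapsto|x-y|$ is at most
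$r^{-1}\mathrm{Id}$ on $B_r(x_0)$. By \eqref{HL}, on this disc $u-|x|^2/(2r)$ is a minimum
of concave functions and $u+|x|^2/(2r)$ is a maximum of convex functions. Thus
$-r^{-1}\mathrm{Id}\le\na^2u\le r^{-1}\mathrm{Id}$ in the sense of distributions, and
$\na u$ is $r^{-1}$-Lipschitz on $B_r(x_0)$.

\emph{The cone near $\zeta$.} Let $\zeta\in S$. After a translation, the addition of a
constant and possibly a change of sign, we may assume that $\zeta=0$ is a local minimum
point and that $u(0)=0$. Choose $B_r(0)\subset\subset\Omega$ with $S\cap B_r(0)=\{0\}$ and
$u\ge0$ on $\partial B_r(0)$. If $|x|<r/2$ and $|y|=r$, then
$u(y)+|x-y|>|x|\ge u(x)$. So the minimum in \eqref{HL} for the disc $B_r(0)$ is attained
at $y=0$, and
\[
u(x)=|x|\quad\text{for }|x|<r/2 .
\]

\emph{The cone on all of $\OI$.} Let $\OI\subset\subset\Omega$ be a convex neighborhood of
$0$. Its interior is dense in it, so we may assume that $\OI$ is open. Consider a ray
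$R=\{te:t>0\}$, $|e|=1$, that misses the finite set $S\cap\OI$, and pick $x\in R\cap\OI$
with $|x|<r/2$. The maximum in \eqref{HL} provides $y\in E$ with
\[
|x|+|y-x|=u(x)+|y-x|=u(y)\le|y| .
\]
Equality therefore holds in the triangle inequality, so $y\in R$ and $u(y)=|y|$. By the
choice of $R$ we have $y\in\partial\OI$, and by convexity $R\cap\OI$ is the open segment
from $0$ to $y$. Since $u$ is $1$-Lipschitz, $u(0)=0$ and $u(y)=|y|$, it follows that
$u(z)=|z|$ on this segment. Only finitely many rays were excluded, so by continuity
$u(z)=|z|$ for all $z\in\OI$. This is \eqref{cone}. \qed

\section{Proof of Theorem \ref{T1}}

If $u$ satisfies \eqref{eik} and \eqref{two}, then Theorem \ref{T2} gives \eqref{est} on
every open $\Omega'\subset\subset\Omega$, and Theorem \ref{T3} gives the result. \qed

\end{document}
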